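\documentclass[twoside,a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\ip}[2]{{\langle {#1} , {#2} \rangle}}
\newcommand{\proten}{{\widehat{\otimes}}}
\newcommand{\mc}[1]{\mathcal{#1}}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{example}[proposition]{Example}

\begin{document}

\title{\textsc{Connes-amenability and exotic preduals of group and semigroup algebras}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the group algebra $l^1(G)$ of a non-amenable group can be
Connes-amenable. For $G=SL_n(\mathbb Z)$ with $n\geq3$, and for many other
groups, this happens with respect to a predual which is isomorphic to $c_0$
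and is as close to isometric as we please. We also find a predual for which
the semigroup algebra $l^1(\mathbb Q_+)$ is Connes-amenable, although its only
non-zero amenable subalgebra consists of the scalars. This gives a separable,
commutative counterexample to a question of Gr{\o}nb\ae k, who asked whether
every Connes-amenable algebra has a weak$^*$-dense amenable subalgebra.
The preduals come from a general perturbation procedure. The same procedure
shows that the answer to Gr{\o}nb\ae k's question remains negative for
algebras with a normal, virtual diagonal.
\end{abstract}

\section{Introduction}

Our notation is mostly that of \cite{Daws}. The dual of a Banach space $E$ is
$E'$, the pairing is written $\ip{\mu}{x}$, the algebra of bounded operators on
$E$ is $\mc B(E)$, and $T'$ is the adjoint of an operator $T$. If $E$ is a
Banach bimodule over a Banach algebra $\mc A$, then so is $E'$, with
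$\ip{a\cdot\mu}{x}=\ip{\mu}{x\cdot a}$ and
$\ip{\mu\cdot a}{x}=\ip{\mu}{a\cdot x}$. The algebra $\mc A$ is
\emph{amenable} when all bounded derivations into such dual bimodules are
inner. Johnson \cite{Johnson} proved that $l^1(G)$ is amenable precisely when
the group $G$ is. An \emph{amenable subalgebra} is always understood to be
norm-closed.

\begin{definition}
A \emph{predual} of a Banach algebra $\mc A$ is a closed submodule $E$ of
$\mc A'$ for which the natural map $\mc A\rightarrow E'$ is an isomorphism of
Banach spaces. We then call $(\mc A,E)$ a \emph{dual Banach algebra}, and
$\sigma(\mc A,E)$ its \emph{weak$^*$-topology}.
\end{definition}

Multiplication in a dual Banach algebra is separately weak$^*$-continuous.
As in \cite{Daws}, the map $\mc A\rightarrow E'$ is not required to be
isometric. For unital $\mc A$ it can be made so by renorming. Indeed, if
$|\cdot|$ is the norm which $\mc A$ inherits from $E'$, then
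$a\mapsto\sup\{|ab| : |b|\leq1\}$ is an equivalent algebra norm, and it is a
dual norm because it is weak$^*$-lower semicontinuous.

\begin{definition}
Let $(\mc A,E)$ be a dual Banach algebra. A dual bimodule $X'$ is
\emph{normal} if $a\mapsto a\cdot\xi$ and $a\mapsto\xi\cdot a$ are
weak$^*$-continuous for all $\xi\in X'$. We call $(\mc A,E)$
\emph{Connes-amenable} if every weak$^*$-continuous derivation from $\mc A$ to
a normal dual bimodule is inner.
\end{definition}

Let $\Delta:\mc A\proten\mc A\rightarrow\mc A$ be the product map on the
projective tensor product. We regard $(\mc A\proten\mc A)'$ as the space of
bounded bilinear forms on $\mc A$, so that $(a\cdot T)(b,c)=T(b,ca)$ and
$(T\cdot a)(b,c)=T(ab,c)$. We write $\sigma WC$ for the set of forms $T$ such
that $a\mapsto a\cdot T$ and $a\mapsto T\cdot a$ are continuous from
$\sigma(\mc A,E)$ to the weak topology of $(\mc A\proten\mc A)'$.

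\begin{theorem}[Runde]\label{runde}
Let $(\mc A,E)$ be a unital dual Banach algebra.
\begin{enumerate}
\item If $\mc A$ has a weak$^*$-dense amenable subalgebra, then it is
Connes-amenable.
\item $\mc A$ is Connes-amenable if and only if some
$M\in(\mc A\proten\mc A)''$ satisfies
\begin{equation}\label{diag}
\ip{M}{a\cdot T-T\cdot a}=0,\qquad \ip{M}{\Delta'(\mu)}=\ip{\mu}{1}
\end{equation}
for all $a\in\mc A$, $T\in\sigma WC$ and $\mu\in E$.
\end{enumerate}
\end{theorem}
\begin{proof}
For (1), see \cite[Proposition~4.2]{Runde1}. For (2), see
\cite[Theorem~4.8]{Runde2} and \cite[Section~3]{Daws}.
\end{proof}

A \emph{weight} on a monoid $S$ is a submultiplicative function
$\omega:S\rightarrow(0,\infty)$ taking the value $1$ at the identity. The
Beurling algebra $l^1(S,\omega)$ consists of the sums $a=\sum_s a(s)\delta_s$
with $\|a\|=\sum_s|a(s)|\omega(s)<\infty$, and has the product
$\delta_s\delta_t=\delta_{st}$. When $S$ is cancellative, the functionals $\mu$
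with $\ip{\mu}{\delta_s}/\omega(s)\rightarrow0$ as $s\rightarrow\infty$ form a
predual, which we call the \emph{canonical} one. Here $s\rightarrow\infty$
means that $s$ leaves every finite set.

\begin{theorem}[Daws]\label{daws}
Let $S$ be a cancellative monoid with a weight $\omega$. If $l^1(S,\omega)$ is
Connes-amenable for its canonical predual, then $l^1(S,\omega)$ is amenable and
$S$ is an amenable group.
\end{theorem}
\begin{proof}
See \cite[Section~5]{Daws}. The case of an unweighted group goes back to
\cite{Runde3}.
\end{proof}

We are concerned with two of the questions which close \cite{Daws}. The fourth
asks for the preduals of $l^1(S,\omega)$, and for which of them the algebra is
Connes-amenable. The fifth, due to Gr{\o}nb\ae k, asks whether the converse of
Theorem~\ref{runde}(1) holds. A positive answer would be an analogue, for dual
Banach algebras, of Connes's theorem \cite{Connes} that injective factors with
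separable predual are hyperfinite.

Our main results are the following.
\begin{itemize}
\item Connes-amenability of $l^1(G)$ does not force $G$ to be amenable. For
$n\geq3$ the algebra $l^1(SL_n(\mathbb Z))$ is Connes-amenable for a suitable
predual, and every countable group is a free factor of a group with the same
property (Corollary~\ref{groupcor} and the examples after it).
\item For a suitable predual, $l^1(\mathbb Q_+)$ is Connes-amenable, while
every amenable subalgebra of it consists of scalars (Theorem~\ref{rationals}).
So Gr{\o}nb\ae k's question has a negative answer.
\item The answer is still negative under the stronger hypothesis that there is
a normal, virtual diagonal (Theorem~\ref{nvd}).
\end{itemize}
We also decide which finitely generated, commutative, cancellative monoids
admit a Connes-amenable predual. We do not classify all preduals, and our
method does not settle the case of free groups.

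The closest earlier work is on exotic preduals of commutative algebras.
Daws, Haydon, Schlumprecht and White \cite{DHSW} found non-canonical preduals of
$l^1(\mathbb Z)$, some isomorphic to $c_0$, in which a lacunary sequence of
point masses has a prescribed non-zero limit. We take from them the idea of
prescribing limits along a thin sequence. Our construction is different: it
uses no semigroup compactification, and it applies to non-commutative groups.
Daws, Pham and White \cite{DPW} constructed preduals of
$l^1(\mathbb Z_+\times\mathbb Z)$ in which invertible point masses converge to
a non-invertible one. That Connes-amenability can depend on the predual for
such a monoid should be regarded as implicit in their work.

Section~\ref{sec_pert} contains the construction of preduals. It is applied to
groups in Section~\ref{sec_groups}, and to semigroups in
Section~\ref{sec_semi}. Section~\ref{sec_nvd} deals with normal, virtual
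diagonals, and the last section lists some problems.

\section{Perturbations of a predual}\label{sec_pert}

An invertible operator on $\mc A$ carries a Banach space predual to another
one. The new predual is a submodule as soon as the operator commutes with
multiplication up to errors of the following kind.

\begin{proposition}\label{perturb}
Let $(\mc A,E)$ be a unital dual Banach algebra, and let $R\in\mc B(\mc A)$
with $\|R\|<1$. For $a,b\in\mc A$, define $K_{a,b}\in\mc B(\mc A)$ by
\[ K_{a,b}(x)=R(axb)-aR(x)b\qquad(x\in\mc A). \]
Suppose that $K_{a,b}'(\mc A')\subseteq E$ for all $a,b$ in some set whose
linear span is dense in $\mc A$. Then
\[ E_R=\{\mu\in\mc A' : \mu-R'(\mu)\in E\} \]
is a predual of $\mc A$, isomorphic to $E$ as a Banach space, and $I-R$ is a
homeomorphism from $\sigma(\mc A,E)$ to $\sigma(\mc A,E_R)$.
\end{proposition}
\begin{proof}
The operator $U=I-R$ is invertible, so $E_R$ is closed and $U'$ maps it
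isomorphically onto $E$. We have
\[ \ip{\mu}{x}=\ip{U'(\mu)}{U^{-1}(x)}\qquad(\mu\in E_R,\ x\in\mc A). \]
Thus the natural map $\mc A\rightarrow E_R'$ is the composition of $U^{-1}$,
the natural map $\mc A\rightarrow E'$, and the adjoint of
$U':E_R\rightarrow E$. It is therefore an isomorphism. The same identity gives
the statement about the topologies.

By bilinearity and continuity, $K_{a,b}'(\mc A')\subseteq E$ for all
$a,b\in\mc A$. From $aU(x)b=U(axb)+K_{a,b}(x)$ we obtain
\[ U'(b\cdot\mu\cdot a)=b\cdot U'(\mu)\cdot a+K_{a,b}'(\mu). \]
For $\mu\in E_R$, both terms on the right lie in $E$. Hence $E_R$ is a
submodule.
\end{proof}

If $E$ is an isometric predual, the proof shows that the contraction
$\mc A\rightarrow E_R'$ has an inverse of norm at most
$(1+\|R\|)/(1-\|R\|)$.

For the rest of this section, $G$ is a countable group with identity $e$,
$S$ is a submonoid of $G$, and $\omega$ is a weight on $S$. Enumerate $G$, give
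the $n$th element and its inverse the cost $n$, and let $\ell(g)$ be the least
total cost of a word representing $g$. Then $\ell(e)=0$,
$\ell(g^{-1})=\ell(g)$ and $\ell(gh)\leq\ell(g)+\ell(h)$, and each of the sets
\[ B_k=\{g\in G:\ell(g)\leq k\} \]
is finite.

\begin{definition}
A sequence $(h_k)_{k\geq1}$ in $S$ is \emph{sparse} if
$\sup_k\omega(h_k)<\infty$ and:
\begin{description}
\item[(S1)] the sets $W_k=B_{2k}h_kB_{2k}$ are pairwise disjoint;
\item[(S2)] if $a,b,c,d\in B_{2k}$ and $ah_kb=ch_kd$, then $ayb=cyd$ for all
$y\in G$;
\item[(S3)] if $a,b\in B_{2k}$ and $ah_kb\in S$, then for all $y\in S$ we have
$ayb\in S$ and $\omega(ayb)\leq2\omega(y)\omega(ah_kb)$.
\end{description}
\end{definition}

Condition (S3) is automatic when $S=G$ and $\omega=1$.

\begin{theorem}\label{construct}
Let $(h_k)$ be a sparse sequence in $S$, let $\mc A=l^1(S,\omega)$, and let
$0<r<1/2$. Then $\mc A$ has a predual, isomorphic to $c_0$, for which every
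$x\in\mc A$ with $\|x\|\leq r$ is the weak$^*$-limit of a subsequence of
$(\delta_{h_k})$. This predual has the form $E_R$, where $E$ is the canonical
predual, $\|R\|\leq2r$, and
\begin{equation}\label{asymp}
\lim_{g\rightarrow\infty}
\frac{\|R(\delta_{sgt})-\delta_sR(\delta_g)\delta_t\|}{\omega(g)}=0
\qquad(s,t\in S).
\end{equation}
\end{theorem}
\begin{proof}
Let $(x_k)$ be a sequence in the closed ball of radius $r$ in $\mc A$, each
tail of which is norm-dense in that ball. For $g\in W_k\cap S$, write
$g=ah_kb$ with $a,b\in B_{2k}$, and set
\[ P_k(g)=\sum_{y\in S}x_k(y)\,\delta_{ayb}. \]
By (S2) this does not depend on the choice of $a$ and $b$. By (S3) it is an
element of $\mc A$ with $\|P_k(g)\|\leq2r\omega(g)$.

We cut these maps off slowly. The formula
\[ \rho(g,h)=\min\{\ell(a)+\ell(b) : a,b\in G,\ g=ahb\} \]
defines a metric on $G$, and $\rho(sgt,g)\leq\ell(s)+\ell(t)$. Put
\[ \theta_k(g)=\max\{0,\,1-\rho(g,h_k)/k\}\qquad(g\in G), \]
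so that $\theta_k$ vanishes off the finite set $W_k$. By (S1), we may define
\[ R(\delta_g)=\begin{cases}\theta_k(g)P_k(g) &: g\in W_k\cap S
\text{ for some }k,\\ 0 &: g\in S\setminus\bigcup_kW_k.\end{cases} \]
This gives $R\in\mc B(\mc A)$ with $\|R\|\leq2r<1$ and $R(\delta_{h_k})=x_k$.

To prove (\ref{asymp}), fix $s,t\in S$, let $L=\ell(s)+\ell(t)$, and let
$g\in S$. If $\theta_k(g)=\theta_k(sgt)=0$ for every $k$, then the numerator in
(\ref{asymp}) is zero. Otherwise, choose $k$ such that $\theta_k(g)>0$ or
$\theta_k(sgt)>0$. Each $k$ arises in this way from only finitely many $g$, so
$k\rightarrow\infty$ as $g\rightarrow\infty$, and we may suppose that
$k\geq L$. One of $g$ and $sgt$ lies in $B_kh_kB_k$, and in either case we can
write $g=ah_kb$ with $a,b,sa,bt\in B_{2k}$. Hence $g$ and $sgt$ both lie in
$W_k\cap S$, and $P_k(sgt)=\delta_sP_k(g)\delta_t$. It follows that
\[ \|R(\delta_{sgt})-\delta_sR(\delta_g)\delta_t\|
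=|\theta_k(sgt)-\theta_k(g)|\,\|\delta_sP_k(g)\delta_t\|
\leq\frac{L}{k}\,\omega(s)\omega(t)\omega(g), \]
which proves (\ref{asymp}).

By (\ref{asymp}), the adjoint of $K_{\delta_s,\delta_t}$ maps $\mc A'$ into
$E$, so Proposition~\ref{perturb} applies. The $h_k$ are distinct and
$(\omega(h_k))$ is bounded, so $\delta_{h_k}\rightarrow0$ in
$\sigma(\mc A,E)$. Therefore
\[ \delta_{h_k}-x_k=(I-R)(\delta_{h_k})\longrightarrow0
\quad\text{in }\sigma(\mc A,E_R). \]
Given $x$ with $\|x\|\leq r$, it remains to pass to a subsequence along which
$x_k\rightarrow x$ in norm.
\end{proof}

Taking $r$ small makes the predual as close to isometric as we wish.

\section{Group algebras}\label{sec_groups}

Let $H$ be a subgroup of $G$. The \emph{$H$-class} of $g\in G$ is
$\{hgh^{-1}:h\in H\}$. We say that $H$ is \emph{irreducible} in $G$ if $H$ is
infinite and every element outside the centre of $G$ has an infinite $H$-class.
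The second condition says that only central elements of $G$ can commute with a
subgroup of finite index in $H$.

\begin{lemma}\label{choose}
Let $H$ be an irreducible subgroup of a countable group $G$, and let $(F_k)$ be
a sequence of finite subsets of $H$. Then there are $h_k\in H\setminus F_k$
satisfying \textup{(S1)} and \textup{(S2)}.
\end{lemma}
\begin{proof}
We use B.\,H. Neumann's lemma \cite{Neumann}: no group is the union of finitely
many cosets of subgroups of infinite index.

Suppose that $h_1,\dots,h_{k-1}$ have been chosen. Only finitely many $h\in H$
lie in $F_k$ or are such that $B_{2k}hB_{2k}$ meets
$W_1\cup\dots\cup W_{k-1}$. Each such $h$ forms a coset of the trivial
subgroup, which has infinite index. For $p,q\in B_{4k}$ with $q$ not central,
the set $\{h\in H:hqh^{-1}=p\}$ is empty or is a coset of the centraliser of
$q$ in $H$, which again has infinite index. Choose $h_k\in H$ outside all of
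these cosets.

Then (S1) holds. Suppose that $ah_kb=ch_kd$ with $a,b,c,d\in B_{2k}$, and put
$p=c^{-1}a$ and $q=db^{-1}$. Then $p,q\in B_{4k}$ and $h_kqh_k^{-1}=p$, so $q$
is central and $p=q$. Thus $ayb=cqyb=cyqb=cyd$ for all $y\in G$.
\end{proof}

\begin{theorem}\label{dense}
Let $G$ be a countably infinite group, let $H$ be a subgroup, and consider the
following conditions:
\begin{enumerate}
\item $H$ is irreducible in $G$;
\item $l^1(G)$ has a predual, isomorphic to $c_0$, for which $l^1(H)$ is
weak$^*$-dense;
\item $l^1(G)$ has a predual for which $l^1(H)$ is weak$^*$-dense.
\end{enumerate}
Then \textup{(1)}$\Rightarrow$\textup{(2)}$\Rightarrow$\textup{(3)}. If every
finite conjugacy class of $G$ is a singleton, then the three conditions are
equivalent.
\end{theorem}
\begin{proof}
If (1) holds, Lemma~\ref{choose} gives a sparse sequence lying in $H$, for
$S=G$ and $\omega=1$. For the predual of Theorem~\ref{construct}, the
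weak$^*$-closure of $l^1(H)$ is a subspace containing a ball, so (2) holds.
Trivially (2) implies (3).

Now assume (3). Finite-dimensional subspaces are weak$^*$-closed, so $H$ is
infinite. If $C$ is a finite $H$-class, then $\sum_{g\in C}\delta_g$ commutes
with $l^1(H)$, and so with $l^1(G)$, by separate weak$^*$-continuity of the
product. Hence $C$ is a union of finite conjugacy classes of $G$. Under the
extra hypothesis, $C$ consists of central elements, and (1) holds.
\end{proof}

\begin{corollary}\label{groupcor}
Let $G$ be a countable group with an irreducible amenable subgroup. Then
$l^1(G)$ is Connes-amenable with respect to some predual isomorphic to $c_0$.
\end{corollary}
\begin{proof}
Combine Theorem~\ref{dense} with Johnson's theorem and
Theorem~\ref{runde}(1).
\end{proof}

\begin{example}\label{sln}
Let $G=SL_n(\mathbb Z)$ with $n\geq3$. Choose $A\in SL_{n-1}(\mathbb Z)$ none
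of whose eigenvalues is a root of unity; a block sum of companion matrices of
$x^2-3x+1$ and $x^3-x-1$ will do. The group
\[ H=\Big\{\begin{pmatrix}A^j&v\\0&1\end{pmatrix} : j\in\mathbb Z,\
v\in\mathbb Z^{n-1}\Big\} \]
is infinite and metabelian, hence amenable. Suppose that $g\in G$ commutes with
a subgroup of finite index in $H$. Then for some $m\geq1$ it commutes with
$\operatorname{diag}(A^m,1)$, and with $1+me_{in}$ for each $i<n$, where the
$e_{ij}$ are the matrix units. Commuting with the $e_{in}$ forces
\[ g=\begin{pmatrix}\lambda I&w\\0&\lambda\end{pmatrix} \]
for some scalar $\lambda$ and vector $w$. Commuting with
$\operatorname{diag}(A^m,1)$ then gives $A^mw=w$, so that $w=0$. Thus $g$ is
central, and $H$ is irreducible.

Consequently $l^1(SL_n(\mathbb Z))$ is Connes-amenable for a suitable predual,
even though $SL_n(\mathbb Z)$ contains non-abelian free groups and has
Kazhdan's property~(T).
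\end{example}

\begin{example}
Let $K$ be a countably infinite field, let $G=GL_n(K)$, and let $H$ be the
soluble group of upper triangular matrices in $G$. A subgroup of finite index
in $H$ contains, for each $i\leq j$, a matrix $1+te_{ij}$ with $t\neq0$. Only
scalar matrices commute with all of these, so Corollary~\ref{groupcor} applies.
\end{example}

\begin{example}\label{freeprod}
Let $H$ be the group of finitely supported permutations of $\mathbb N$. It is
locally finite, hence amenable, and its non-trivial conjugacy classes are
infinite. Let $\Gamma$ be any countable group. In the free product $H*\Gamma$,
an element outside $H$ commutes with no non-trivial element of $H$. So $H$ is
irreducible, and Corollary~\ref{groupcor} applies to $H*\Gamma$.
\end{example}

\section{Semigroup algebras}\label{sec_semi}

In the last section, Connes-amenability came from a weak$^*$-dense amenable
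subalgebra. We now do without one. Let $\mathbb Q_+$ be the additive monoid of
non-negative rationals. The interval $[0,t]$ is almost invariant under
translations much smaller than $t$, and we shall arrange that arbitrarily small
translations approximate everything in a ball.

\begin{theorem}\label{rationals}
Let $\omega$ be a weight on $\mathbb Q_+$ which is right-continuous at each
point of $\mathbb Q_+$, for instance $\omega=1$, and let
$\mc A=l^1(\mathbb Q_+,\omega)$. Then:
\begin{enumerate}
\item $\mc A$ is Connes-amenable with respect to some predual isomorphic to
$c_0$;
\item every bounded homomorphism from an amenable Banach algebra to $\mc A$ has
its range in $\mathbb C\delta_0$.
\end{enumerate}
In particular, $\mc A$ has no weak$^*$-dense amenable subalgebra.
\end{theorem}
\begin{proof}
We work inside $G=\mathbb Q$. Inductively, choose a rational
$h_k\in(0,1/k)$ so small that, for each $c$ in the finite set $B_{4k}$,
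\[ c+h_k<0\ \text{ if }c<0,\qquad
\omega(c)\leq2\omega(c+h_k)\ \text{ if }c\geq0. \]
By avoiding finitely many values at each step, we can also ensure (S1).
Condition (S2) holds because $G$ is abelian. If $a,b\in B_{2k}$ and
$a+h_k+b\geq0$, then $c=a+b\geq0$, and
\[ \omega(c+y)\leq\omega(y)\omega(c)\leq2\omega(y)\omega(c+h_k)
\qquad(y\in\mathbb Q_+), \]
which is (S3). Also $\omega(h_k)\rightarrow1$. So $(h_k)$ is sparse, and we
give $\mc A$ the predual $E_R$ of Theorem~\ref{construct}, for some fixed
$r\in(0,1/2)$.

Choose $t_0>0$ such that $\omega\leq2$ on $[0,2t_0]\cap\mathbb Q$. For rational
$t\in(0,t_0]$ and $N=n!$, let
\[ m_{t,n}=\frac1N\sum_{i=0}^{N-1}\delta_{it/N}\otimes\delta_{t-it/N}
\in\mc A\proten\mc A. \]
Then $\|m_{t,n}\|\leq4$ and $\Delta(m_{t,n})=\delta_t$. Let $h\in(0,t)$ be
rational. For large $n$ we have $h=pt/N$ with $p$ an integer, and then
\[ \delta_h\cdot m_{t,n}-m_{t,n}\cdot\delta_h
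=\frac1N\Big(\sum_{i=N}^{N+p-1}-\sum_{i=0}^{p-1}\Big)
\delta_{it/N}\otimes\delta_{t+h-it/N}. \]
There are $2p$ tensors here, each of norm at most $4$. So if $M_t$ is a
weak$^*$-cluster point of $(m_{t,n})_n$ in $(\mc A\proten\mc A)''$, then
$\|M_t\|\leq4$, $\Delta''(M_t)=\delta_t$, and
\begin{equation}\label{small}
\|\delta_h\cdot M_t-M_t\cdot\delta_h\|\leq8h/t
\qquad(h\in(0,t)\cap\mathbb Q).
\end{equation}

Fix $T\in\sigma WC$. By the definition of $\sigma WC$, the linear functional
\[ \varphi(a)=\ip{M_t}{a\cdot T-T\cdot a}\qquad(a\in\mc A) \]
is weak$^*$-continuous. As $h_k\rightarrow0$, (\ref{small}) gives
$\varphi(\delta_{h_k})\rightarrow0$. Every element of norm at most $r$ is the
weak$^*$-limit of a subsequence of $(\delta_{h_k})$, so $\varphi=0$. Thus each
$M_t$ satisfies the first condition of (\ref{diag}).

Next choose a subsequence $(t_j)$ of $(h_k)$, lying in $(0,t_0]$, with
$\delta_{t_j}\rightarrow r\delta_0$ weak$^*$. Let $M$ be a weak$^*$-cluster
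point of the bounded sequence $(r^{-1}M_{t_j})$. Then $M$ also satisfies the
first condition of (\ref{diag}), and
\[ \ip{M}{\Delta'(\mu)}=\lim_jr^{-1}\ip{\mu}{\delta_{t_j}}
=\ip{\mu}{\delta_0}\qquad(\mu\in E_R). \]
Now Theorem~\ref{runde}(2) gives (1).

For (2), let $X$ be the weighted $l^1$-space on $\mathbb Q_+$ in which
$\|\delta_t\|=\omega(t)/(1+t)$. Under convolution, $X$ is a Banach
$\mc A$-bimodule whose left and right actions agree. The formula
$D(\delta_t)=t\delta_t$ defines a bounded derivation $D:\mc A\rightarrow X$
with kernel $\mathbb C\delta_0$. Let $\mc C$ be amenable, and let
$\pi:\mc C\rightarrow\mc A$ be a bounded homomorphism. Then $D\pi$, viewed as a
derivation from $\mc C$ to $X''$, is inner. The two actions on $X''$ agree, so
$D\pi=0$.
\end{proof}

Some monoids admit no Connes-amenable predual at all. In the finitely
generated, commutative, cancellative case we can say exactly which.

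\begin{theorem}
Let $S$ be a finitely generated, commutative, cancellative monoid, and let $H$
be its group of units. Then $l^1(S)$ is Connes-amenable with respect to some
predual if and only if $H=S$ or $H$ is infinite.
\end{theorem}
\begin{proof}
Let $\mc A=l^1(S)$. If $H=S$, then $\mc A$ is amenable, and the canonical
predual will do. If $H$ is infinite, then it is irreducible in the abelian
group of fractions $G$ of $S$. The sequence given by Lemma~\ref{choose}
satisfies (S3), since $ah_kb\in S$ implies that $ab\in S$. So
Theorem~\ref{construct} gives a predual for which the amenable algebra $l^1(H)$
is weak$^*$-dense.

Suppose that $H$ is finite, that $H\neq S$, and that $\mc A$ is Connes-amenable
for some predual. Let $s_1,\dots,s_n$ be the non-invertible members of a finite
generating set, so that $S\setminus H=\bigcup_is_iS$. The weak$^*$-continuous
map $\mc A^n\rightarrow\mc A$, $(a_i)\mapsto\sum_i\delta_{s_i}a_i$, has range
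$l^1(S\setminus H)$. This is norm-closed, and so weak$^*$-closed by the closed
range theorem. It has finite codimension, so the character
$\chi(a)=\sum_{h\in H}a(h)$, which vanishes on it, is weak$^*$-continuous.

Thus $\ker\chi$ is a normal dual bimodule for the actions $a\cdot y=ay$ and
$y\cdot a=\chi(a)y$, and $a\mapsto a-\chi(a)1$ is a weak$^*$-continuous
derivation into it. So there is $y\in\ker\chi$ with $a-\chi(a)1=ay-\chi(a)y$ for
all $a$. Taking $a=\delta_{s_1}$ gives $\delta_{s_1}=\delta_{s_1}y$. By
cancellation $y=1$, contrary to $\chi(y)=0$.
\end{proof}

Connes-amenability of a semigroup algebra also places no restriction on its
quotients by norm-closed ideals.

\begin{proposition}
There is a countable cancellative monoid $S$ such that $l^1(S)$ is
Connes-amenable for some predual, and such that every separable unital Banach
algebra is isomorphic to a quotient of $l^1(S)$.
\end{proposition}
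\begin{proof}
In Example~\ref{freeprod}, let $\Gamma$ be free on generators
$f_1,f_2,\dots$. Let $S$ be the submonoid of $H*\Gamma$ generated by $H$ and
the $f_i$. It consists of the elements in whose reduced form every
$\Gamma$-syllable is a positive word. Given $a,b\in B_{2k}$, for all but at
most one $h\in H$ the $\Gamma$-syllables of $ahb$ are those of $a$ followed by
those of $b$. For such $h$, $ahb\in S$ implies that $a,b\in S$. Taking $F_k$ in
Lemma~\ref{choose} to be the set of exceptional $h$, we obtain a sparse
sequence in $H$. Hence $l^1(S)$ has a predual for which $l^1(H)$ is
weak$^*$-dense, and so is Connes-amenable.

Given a separable unital Banach algebra, send $H$ to $1$, and send the $f_i$ to
a dense sequence in the unit ball. This defines a bounded homomorphism on
$l^1(S)$. The image of the unit ball contains a dense subset of the unit ball,
so the homomorphism is surjective.
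\end{proof}

\section{Normal, virtual diagonals}\label{sec_nvd}

A unital dual Banach algebra has a \emph{normal, virtual diagonal} if some $M$
satisfies (\ref{diag}) for all separately weak$^*$-continuous forms $T$. These
include the forms in $\sigma WC$, so this implies Connes-amenability. The two
properties coincide for von Neumann algebras (see \cite{Runde2}), but Runde
\cite{Runde4} separated them in general, using the non-separable algebras
$\operatorname{WAP}(G)'$. The next result shows that Example~\ref{sln} gives
separable algebras for which they differ.

\begin{proposition}\label{nonvd}
Let $G$ be a countably infinite group, and give $\mc A=l^1(G)$ a predual $E_R$
as in Theorem~\ref{construct}. If $\mc A$ has a normal, virtual diagonal $M$,
then $G$ is amenable.
\end{proposition}
\begin{proof}
Let $J$ be the closed ideal of $l^\infty(G\times G)$ consisting of the
functions whose rows and columns all lie in $c_0(G)$. These are the separately
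$\sigma(\mc A,c_0(G))$-continuous forms. With $U=I-R$,
Proposition~\ref{perturb} shows that $T\mapsto T\circ(U^{-1}\otimes U^{-1})$
maps $J$ onto the separately $\sigma(\mc A,E_R)$-continuous forms. Composing
$M$ with this map gives a non-zero $N\in J'$.

For $s\in G$, let $\lambda_s(x)=\delta_sx$ and $\tau_s(x)=x\delta_{s^{-1}}$,
and put $\tilde\lambda_s=U^{-1}\lambda_sU$ and $\tilde\tau_s=U^{-1}\tau_sU$. By
(\ref{diag}), $N$ is invariant under
$T\mapsto T\circ(\tilde\lambda_s\otimes\tilde\tau_s)$. By (\ref{asymp}),
\[ \|(\tilde\lambda_s-\lambda_s)(\delta_g)\|\rightarrow0,\qquad
\|(\tilde\tau_s-\tau_s)(\delta_g)\|\rightarrow0\qquad(g\rightarrow\infty). \]
In particular, $\tilde\lambda_s$ and $\tilde\tau_s$ are
$\sigma(\mc A,c_0(G))$-continuous. For $T\in J$, the rows of
$T\circ((\tilde\lambda_s-\lambda_s)\otimes\tilde\tau_s)$ therefore lie in
$c_0(G)$ and tend to zero in norm. The same holds for the columns of
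$T\circ(\lambda_s\otimes(\tilde\tau_s-\tau_s))$. Adding, we get
\begin{equation}\label{modc0}
T\circ(\tilde\lambda_s\otimes\tilde\tau_s)-T\circ(\lambda_s\otimes\tau_s)
\in c_0(G\times G)\qquad(T\in J).
\end{equation}

So $c_0(G\times G)$ is invariant, and the restriction of $N$ to it is an
element $u\in l^1(G\times G)$ fixed by each
$\tilde\lambda_s\otimes\tilde\tau_s$. Then $(U\otimes U)(u)$ is summable and
constant on the orbits of the action $s\cdot(g,h)=(sg,hs^{-1})$. These orbits
are infinite, so $u=0$. Now (\ref{modc0}) shows that $N$ is invariant under
this action, and hence so is the positive functional $|N|$ on the commutative
C$^*$-algebra $J$. As $J$ is an ideal, $|N|$ has a unique positive extension of
the same norm to $l^\infty(G\times G)$, and this is invariant by uniqueness.
Restricting it to functions of the first variable and normalising, we obtain an
invariant mean on $G$.
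\end{proof}

One might therefore hope for a positive answer to Gr{\o}nb\ae k's question when
there is a normal, virtual diagonal. We show that this fails too. The map
$\Phi$ in the next proof is an algebra-valued version of a classical Riesz
product.

\begin{lemma}\label{riesz}
Let $\mc D$ be a finite-dimensional commutative Banach algebra with a unit of
norm one, let $x_1,\dots,x_d$ lie in its unit ball, and let
$0<\epsilon\leq1$. Then there are a finite-dimensional unital Banach
$\mc D$-module $X$, a symmetric $\mc D$-bilinear contraction
$\beta:X\times X\rightarrow\mc D$, and $m\in X\proten X$, such that
\[ \|m\|\leq1,\qquad\beta(m)=1,\qquad
\|x_i\cdot m-m\cdot x_i\|\leq2\epsilon\quad(1\leq i\leq d). \]
Here $\mc D$ acts from the left on the first factor of $X\proten X$, and from
the right on the second.
\end{lemma}
\begin{proof}
Fix an integer $n\geq9/\epsilon^2$. Let $\Gamma=(\mathbb Z/2)^{dn}$, written
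multiplicatively, with generators $\gamma_{ij}$ for $1\leq i\leq d$ and
$1\leq j\leq n$. Its elements are the products
$\gamma_F=\prod_{(i,j)\in F}\gamma_{ij}$, where $F$ is a set of pairs. Let
$Q=l^1(\Gamma,\mc D)$, a commutative Banach algebra containing $\mc D$, and
define a $\mc D$-linear contraction $\Phi:Q\rightarrow\mc D$ by
\[ \Phi(\gamma_F)=\prod_{(i,j)\in F}\frac{x_i}{2}. \]
Put $f_i=\frac2n\sum_j\gamma_{ij}$ and $y_i=f_i-x_i$, so that $\|y_i\|\leq3$.
Then
\[ \Phi(y_i\gamma_F)=\frac1n\sum_{j=1}^n
\big(2\Phi(\gamma_{ij}\gamma_F)-x_i\Phi(\gamma_F)\big). \]
The $j$th summand is zero unless $(i,j)\in F$, and in that case has norm at
most $5\cdot2^{-|F|}$. Since $5|F|2^{-|F|}\leq3$, we conclude that
\begin{equation}\label{almost}
\|\Phi(y_iq)\|\leq\frac3n\|q\|\qquad(q\in Q).
\end{equation}

Let $X$ be the $\mc D$-module $Q$ with the new norm
\[ \|q\|_X=\inf\Big\{\|q_0\|+\epsilon\sum_{i=1}^d\|q_i\| :
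q=q_0+\sum_{i=1}^dy_iq_i\Big\}. \]
This is a norm because $\|q\|\leq3\epsilon^{-1}\|q\|_X$, and $\mc D$ acts
contractively. Let $\beta(p,q)=\Phi(pq)$. By (\ref{almost}) and the choice of
$n$,
\[ \|\Phi(y_ipq)\|\leq\epsilon\|p\|\|q\|,\qquad
\|\Phi(y_iy_jpq)\|\leq\epsilon^2\|p\|\|q\|\qquad(p,q\in Q). \]
Expanding the product of two decompositions now shows that $\beta$ is a
contraction on $X\times X$.

Finally, let $m=|\Gamma|^{-1}\sum_{\gamma\in\Gamma}\gamma\otimes\gamma$. Then
$\|m\|\leq1$ and $\beta(m)=\Phi(1)=1$. As $f_i$ has scalar coefficients,
$\sum_\gamma f_i\gamma\otimes\gamma=\sum_\gamma\gamma\otimes f_i\gamma$, and so
\[ x_i\cdot m-m\cdot x_i=\frac1{|\Gamma|}\sum_{\gamma\in\Gamma}
(\gamma\otimes y_i\gamma-y_i\gamma\otimes\gamma). \]
This has norm at most $2\epsilon$, since $\|\gamma\|_X\leq1$ and
$\|y_i\gamma\|_X\leq\epsilon$.
\end{proof}

\begin{theorem}\label{nvd}
There is an infinite-dimensional, separable, commutative, unital dual Banach
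algebra which has a normal, virtual diagonal, and all of whose amenable
subalgebras are contained in $\mathbb C1$.
\end{theorem}
\begin{proof}
We build finite-dimensional commutative Banach algebras
$\mathbb C=\mc A_0\subseteq\mc A_1\subseteq\cdots$ with a common unit. Given
$\mc A_{k-1}$, apply Lemma~\ref{riesz} to it, with $\epsilon=1/k$ and with the
$x_i$ forming a $1/k$-net in the unit ball, to obtain $X_k$, $\beta_k$ and
$m_k$. Let $\mc A_k$ be the $l^1$-sum
$\mc A_{k-1}\oplus X_k\oplus\mc A_{k-1}$, with the product
\[ (a,p,b)(c,q,d)=\big(ac,\ a\cdot q+c\cdot p,\ ad+bc+\beta_k(p,q)\big). \]
As $\beta_k$ is a symmetric $\mc A_{k-1}$-bilinear contraction, this is a
commutative Banach algebra. We identify $\mc A_{k-1}$ with the first summand.
The other two summands form an ideal $Y_k$ of $\mc A_k$ with $Y_k^3=0$. Let
$s_k=(0,0,1)\in Y_k$.

Let $\mc A$ be the completion of $\bigcup_k\mc A_k$. It is the $l^1$-sum of
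$\mathbb C1$ and the finite-dimensional spaces $Y_k$. Since
$\mc A_jY_k\subseteq Y_k$ for $j<k$, the space
\[ E=\{\mu\in\mc A' : \|\mu|_{Y_k}\|\rightarrow0\} \]
is a submodule, and hence a predual of $\mc A$. Define $R\in\mc B(\mc A)$ by
$R(1)=0$ and
\[ R(0,p,b)=b/2\in\mc A_{k-1}\qquad((0,p,b)\in Y_k), \]
so that $\|R\|\leq1/2$. For $a,c\in\mc A_j$, the operator $K_{a,c}$ vanishes on
$Y_k$ for all $k>j$. So Proposition~\ref{perturb} gives a predual $E_R$. As
$s_k\rightarrow0$ in $\sigma(\mc A,E)$, we have $s_k\rightarrow\frac12 1$ in
$\sigma(\mc A,E_R)$.

Regard $m_k$ as an element of $\mc A\proten\mc A$. Then $\|m_k\|\leq1$,
$\Delta(m_k)=s_k$, and
\[ \|a\cdot m_k-m_k\cdot a\|\leq4\|a\|/k\qquad(a\in\mc A_{k-1}). \]
Thus any weak$^*$-cluster point $M$ of $(2m_k)$ satisfies (\ref{diag}) for
every bounded form $T$ and every $\mu\in E_R$. In particular, $(\mc A,E_R)$ has
a normal, virtual diagonal.

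The coordinate projections $\pi_k:\mc A\rightarrow\mc A_k$ are homomorphisms
and converge pointwise to the identity. Each $\mc A_k$ is the sum of
$\mathbb C1$ and a nilpotent ideal. If $\mc C$ is an amenable subalgebra of
$\mc A$, then $\pi_k(\mc C)$ is finite-dimensional, commutative and amenable,
so it is semisimple and spanned by its idempotents. The only idempotents of
$\mc A_k$ are $0$ and $1$. Hence $\pi_k(\mc C)\subseteq\mathbb C1$ for all $k$,
and so $\mc C\subseteq\mathbb C1$.
\end{proof}

By the renorming described in the introduction, Theorems~\ref{rationals} and
\ref{nvd} also answer Gr{\o}nb\ae k's question when preduals are required to be
isometric.

\section{Open questions}

We have not been able to settle the following.

\begin{enumerate}
\item Is $l^1(\mathbb F_2)$ Connes-amenable for some predual? The amenable
subgroups of $\mathbb F_2$ are cyclic, so by Theorem~\ref{dense} none of them
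spans a weak$^*$-dense subalgebra. We know of no group whose group algebra
fails to be Connes-amenable for every predual.
\item Does Proposition~\ref{nonvd} hold for an arbitrary predual of $l^1(G)$?
This would give a version of Theorem~\ref{daws} for groups which does not
depend on the predual.
\item Is the algebra $l^1(\mathbb N,\cdot)$ of absolutely convergent Dirichlet
series Connes-amenable for some predual?
\item Suppose that a dual Banach algebra has a separable predual which is
injective as a bimodule. Must it have a weak$^*$-dense amenable subalgebra?
\end{enumerate}

\end{document}
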